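\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sumv}{\sideset{}{^*}\sum_v}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Heights and Galois orbits of zeros of Drinfeld modular polynomials on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
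\maketitle

\noindent\textbf{Abstract.}
Let $\CC$ be a plane curve over the algebraic closure of $\BF_q(t)$ which is not a Drinfeld modular curve. We prove that every zero on $\CC$ of the Drinfeld modular polynomial $\Phi_N$ has height $O(\deg N)$. This is the analogue for Drinfeld modules of Habegger's weakly bounded height conjecture for curves, and the order of growth is optimal. For smooth curves over $\BF_q(t)$ of large bidegree, in general position at infinity, we also show that for large squarefree $N$ the zeros without complex multiplication are all conjugate. For odd $q$ we then determine the height of each of them up to a bounded term.

\section{Introduction}

Let $A=\BF_q[t]$, let $F$ be its fraction field, and write $|x|=q^{\deg x}$ for $x\in F$. We denote by $h$ the absolute Weil height on an algebraic closure $\Fb$, with logarithms in base $q$. All Drinfeld modules in this paper are Drinfeld $A$-modules of rank $2$ and generic characteristic.

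For monic $N\in A$, let $\Phi_N\in A[X,Y]$ be the Drinfeld modular polynomial \cite{Bae}. Its zeros are the pairs of $j$-invariants of Drinfeld modules related by an isogeny with kernel $A/NA$. It is absolutely irreducible and, for $N\ne1$, monic of degree $\psi(N)=|N|\prod_{\mathfrak p|N}(1+|\mathfrak p|^{-1})$ in each variable. Refining work of Hsia \cite{Hsia}, Breuer, Pazuki and Ran \cite[Theorem 1.1]{BPRan} showed that the largest degree of its coefficients is
\begin{equation}\label{eq:BPR}
h(\Phi_N)=\frac{q^2-1}{2}\psi(N)\big(\deg N-2\lambda_N+O(1)\big),\qquad
\lambda_N=\sum_{\mathfrak p^k\|N}\frac{|\mathfrak p|^k-1}{|\mathfrak p|^{k-1}(|\mathfrak p|^2-1)}\deg\mathfrak p .
\end{equation}

Now fix an irreducible curve $\CC\subset\mathbb A^2$ over $\Fb$. We call it \emph{modular} if it is the zero locus of some $\Phi_M$. Put
\[
\CC_N=\{P\in\CC(\Fb):\Phi_N(P)=0\},\qquad h(P)=h(j_1)+h(j_2)\quad\text{for }P=(j_1,j_2).
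\]
If $\CC$ is not modular, then \eqref{eq:BPR} and a resultant show that the heights of the points of $\CC_N$ add up to $O(\psi(N)\deg N)$. For a point with few conjugates this bound is exponential in $\deg N$. Our goal is to understand the individual points.

The same question for elliptic curves was raised by Habegger \cite{Hab}, as a modular counterpart of the bounded height theorem of Bombieri, Masser and Zannier \cite{BMZ}. His weakly bounded height conjecture predicts a bound logarithmic in the level. Such a bound holds when the two coordinates have different degrees on the curve, because an isogeny changes the height only a little. This is the origin of the asymmetry hypothesis in the theorem of Habegger and Pila \cite{HP} on the Zilber--Pink conjecture. The same argument applies to Drinfeld modules by \cite{BPRaz}. The $G$-function method (see \cite{DO,Papas}) gives bounds of another kind, for points satisfying two isogeny relations. As far as we know, the conjecture for curves whose coordinates have equal degrees was open in both settings. For Drinfeld modules, the need for new height estimates in the Zilber--Pink problem is pointed out in \cite{BNS1,BNS2}.

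Our first result settles the Drinfeld case, for every curve and every $q$.

\begin{thm}\label{thm:height}
Let $\CC\subset\mathbb A^2$ be an irreducible curve over $\Fb$ which is not modular. There is a constant $c(\CC)$ such that
\[
h(P)\le c(\CC)\,(1+\deg N)
\]
for every monic $N\in A$ and every $P\in\CC_N$.
\end{thm}

The order of growth cannot be improved. By Proposition \ref{prop:lower}, every $P\in\CC_N$ without complex multiplication (CM) satisfies $h(P)\ge\frac{q^2-1}{96}(\deg N-107)$.

We prove Theorem \ref{thm:height} in Section \ref{sec:height}. On Anderson motives an isogeny is a $2\times 2$ polynomial matrix, and the height of its coefficients is bounded independently of $N$. Its value at $t^{q^l}$ has to carry one explicit line to another, and the degrees of these lines along $\CC$ grow like $q^l$. Points of large height would force this linear condition to have solutions of bounded degree over the algebraic closure of $\Fb(\CC)$, for all $l$. From such solutions we construct an isogeny over the generic point of $\CC$.

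Our second result shows that, for a general curve, $\CC_N$ is essentially a single Galois orbit. Let $G\in A[X,Y]$, and put $e_1=\deg_YG$ and $e_2=\deg_XG$. We say that the curve $\CC=\{G=0\}$ is \emph{in general position} if $G$ defines a smooth curve in $\BP^1\times\BP^1$ which avoids $(\infty,\infty)$ and meets both lines at infinity transversally. The coefficient $\ell\in A$ of $X^{e_2}Y^{e_1}$ in $G$ is then non-zero. We call a monic $N$ \emph{admissible} if it is not divisible by the square of a prime factor of $\ell$. For instance, squarefree $N$ are admissible.

\begin{thm}\label{thm:orbit}
Suppose that $\CC$ is in general position and that $e_1,e_2\ge600$. For every admissible $N$ of sufficiently large degree, all non-CM points $P\in\CC_N$ are conjugate over $F$, and they satisfy
\[
[F(P):F]\ge\tfrac12\max(e_1,e_2)\,\psi(N).
\]
\end{thm}

For comparison, Theorem \ref{thm:height} and the isogeny estimate of David and Denis \cite{DD} bound this degree below, on any non-modular curve, by a small power of $|N|$. Theorem \ref{thm:orbit} turns \eqref{eq:BPR} into a formula for each point.

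\begin{thm}\label{thm:formula}
In the situation of Theorem \ref{thm:orbit}, suppose that $q$ is odd. For every admissible $N$ of sufficiently large degree, $\CC_N$ contains non-CM points, and each such point $P=(j_1,j_2)$ satisfies
\[
[F(P):F]=(e_1+e_2)\psi(N)+O(|N|^{1/2}),\qquad
h(j_i)=\frac{e_i}{e_1+e_2}\cdot\frac{q^2-1}{2}\,(\deg N-2\lambda_N)+O(1).
\]
The implied constants depend only on $G$.
\end{thm}

These two theorems are proved in Section \ref{sec:orbit}. We view $X_0(N)$ as a surface over $\BF_q$, on which a Galois orbit becomes a curve. By differentiating the isogeny we show that this curve has large genus, hence large self-intersection. The Hodge index theorem then leaves room for only one such curve. Bounding a genus below by means of differential equations goes back to Vojta \cite{Vojta}, and our use of the Hodge index theorem resembles Nori's \cite{Nori}. The main difficulty is to show that the auxiliary equation does not vanish. This is where we use the hypotheses at infinity.

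We have not optimised the constant $600$. The proofs rely on Frobenius and on derivations of the ground field, and they give nothing over number fields.

\section{Setting}

This section collects the tools common to all three proofs. From now on $n=\deg N$, $[i]=t^{q^i}-t$ and $\log^+x=\log\max(1,x)$.

\subsection{Heights}\label{sec:heights}

For a finite extension $K/F$ we use the absolute values $|\cdot|_v$ extending the standard ones on $F$. We write $\sum_v^*$ for $[K:F]^{-1}\sum_vn_v$, where $n_v$ is the local degree. If $W\ne0$ is a vector, a polynomial or a matrix of polynomials over $\Fb$, then $\|W\|_v$ is the largest absolute value of a coefficient, and $h(W)=\sum_v^*\log\|W\|_v$ is the projective height. For a scalar, $h(x)=h(1:x)$.

Given $\CC$, let $\BK=\Fb(\CC)$, with coordinate functions $j_1,j_2$. We denote by $\hgt$ the geometric height on $\overline\BK$. Thus if $W\neq 0$ has entries in a finite extension $\BK'$ of $\BK$, then $[\BK':\BK]\hgt(W)$ is the degree of the pull-back of $\mathcal O(1)$ by $W$ to the smooth projective curve with function field $\BK'$. Put $e_i=\hgt(j_i)$ and $e=e_1+e_2$, in agreement with the introduction. If $x$ is a point of that curve above $P\in\CC(\Fb)$, then
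\begin{equation}\label{eq:quasi}
h(W(x))=\big(\hgt(W)+o(1)\big)\,h(P)/e\qquad\text{as }h(P)\to\infty .
\end{equation}
See \cite[Chapter 4]{Lang} for this and the other standard properties of heights.

We need an absolute Siegel lemma, as in \cite{RT}. In positive characteristic it has a short proof.

\begin{lemma}\label{lem:siegel}
Let $K$ be a finite extension of $F$ (resp.\ of $\BK$), and measure heights by $h$ (resp.\ by $\hgt$). Consider $s<r$ homogeneous linear equations over $K$ in $r$ unknowns, each of height at most $H$. For every $\varepsilon>0$ there is a non-zero solution over some $K^{1/q^m}$ of height at most $sH/(r-s)+\varepsilon$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $K$ over the ground field. On the curve with function field $K^{1/q^m}$, the solutions form a subbundle of $\mathcal O^r$ of slope at least $-q^mdsH/(r-s)$. The genus of this curve does not depend on $m$. By Riemann--Roch there is therefore a line subbundle whose degree is at least this slope minus a constant independent of $m$. Divide by $q^md$ and take $m$ large.
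\end{proof}

We also use Lang's theorem in the following form. An injective $q$-linear endomorphism of a non-zero finite-dimensional $\Fb$-vector space has a non-zero fixed vector.

\subsection{The matrix of an isogeny}

Let $L\supset F$ be a separably closed field. For $g_1,g_2\in L$ consider the Drinfeld modules
\[
\phi_{i,t}=t+g_i\tau+\tau^2,\qquad j_i=j(\phi_i)=g_i^{q+1}.
\]
The Anderson motive \cite{And} of $\phi_i$ is $M_i=L\{\tau\}$, on which a new variable $T$ acts by right multiplication by $\phi_{i,t}$. It is free over $L[T]$ with basis $1,\tau$. Left multiplication by $\tau$ acts on the column formed by this basis through the matrix
\begin{equation}\label{eq:Theta}
\Theta_i=\begin{pmatrix}0&1\\T-t&-g_i\end{pmatrix},\qquad
\Theta_i^{-1}=\frac1{T-t}\begin{pmatrix}g_i&1\\T-t&0\end{pmatrix}.
\end{equation}
Let $\sigma$ be the endomorphism of $L(T)$ which fixes $T$ and raises elements of $L$ to the $q$-th power. For $W\in M_2(L(T))$ put
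\[
\Fr(W)=\Theta_2^{-1}W^\sigma\Theta_1,\qquad \wt(W)=\max_{i,k}\,(2\deg_TW_{ik}+k-i).
\]
We have $\wt(WW')\le\wt W+\wt W'$ and $\wt(\Theta_i^{\pm1})=\pm1$, so $\Fr$ preserves $\wt$.

\begin{lemma}\label{lem:matrix}
The morphisms $f:\phi_1\to\phi_2$ correspond bijectively to the matrices $U\in M_2(L[T])$ with $\Fr(U)=U$, and $\wt U=\deg_\tau f$. Suppose that $\ker f\cong A/NA$.
\begin{enumerate}
\item The entries of $U$ have degree at most $(n+1)/2$, and $\det U\in\BF_q^\times N(T)$. Moreover
\[
U(t)=\begin{pmatrix}a&b\\0&\hat a\end{pmatrix},
\]
where $a$ is the constant term of $f$.
\item For every absolute value on $L$,
\[
\log\|U\|\le\frac{\log^+|g_1|+\log^+|g_2|+\log^+|t|}{q-1}.
\]
\item For every derivation $\partial$ of $L$,
\begin{equation}\label{eq:deriv}
a\,\partial g_1=b\,\partial t+\hat a\,\partial g_2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The $L[T]$-linear maps $M_2\to M_1$ commuting with $\tau$ are the maps $m\mapsto mf$ with $f$ a morphism. The rows of $U$ are the coordinates of $f$ and $\tau f$ in $M_1$. Commutation with $\tau$ reads $U^\sigma\Theta_1=\Theta_2U$. Since $T$ raises the $\tau$-degree by $2$, we get $\wt U=\deg_\tau f$.

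(1) The degree bound follows from $\wt U=n$. The cokernel $M_1/M_1f$ is the space of $\BF_q$-linear maps $\ker f\to L$, which is isomorphic to $L[T]/(N(T))$. This gives $\det U$. The upper left entry of $U^\sigma\Theta_1=\Theta_2U$ at $T=t$ gives $U_{21}(t)=0$. Reducing $f$ modulo $M_1\tau$ identifies $a$.

(2) The Gauss norm is multiplicative on $L(T)$, so $\|U\|^q\le\|\Theta_2\|\,\|U\|\,\|\Theta_1^{-1}\|$. It remains to note that \eqref{eq:Theta} gives
\begin{equation}\label{eq:Thetanorm}
\log\big(\|\Theta_2\|\,\|\Theta_1^{-1}\|\big)\le\log^+|g_1|+\log^+|g_2|+\log^+|t|.
\end{equation}

(3) Put $\partial T=0$. As $\partial(U^\sigma)=0$, we have $U^\sigma\,\partial\Theta_1=(\partial\Theta_2)U+\Theta_2\,\partial U$. Multiply on the left by the row $(g_2,1)$ and put $T=t$. This row annihilates $\Theta_2(t)$. Also $(g_2,1)U^\sigma=(1,0)\,U\,(T-t)\Theta_1^{-1}$ takes the value $a(g_1,1)$ at $T=t$. We obtain $a(\partial t,\partial g_1)=(\partial t,\partial g_2)U(t)$, whose second entry is \eqref{eq:deriv}.
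\end{proof}

When $L=\Fb$ and $P=(j_1,j_2)$, part (2) gives
\begin{equation}\label{eq:hU}
h(U)\le\eta:=\frac{h(P)}{q^2-1}+\frac1{q-1},\qquad
h\big(U(t^{q^l})\big)\le\eta+\frac{q^l(n+1)}2\quad(l\ge0).
\end{equation}

\subsection{Analytic estimates}\label{sec:analytic}

These are needed only in Section \ref{sec:orbit}. Let $\mathcal F$ be the fundamental domain in the Drinfeld upper half plane, and $D(\Lambda)$ the covolume of a lattice, as in \cite[Section 2]{BPRan}. Let $z\in\mathcal F$. By \cite[Section 2]{Gek97}, we have $\log|j(z)|\le q$ if $|z|=1$. For $|z|>1$, the number $\log|j(z)|$ is the function of $\log|z|$ obtained by linear interpolation between the values $q^{k+1}$ at the integers $k\ge0$.

We also have $|\Delta(z)|\asymp\max(1,|j(z)|)^{-1}$ by \cite[Lemma 5.3]{BPRaz}, and $D(Az+A)=|z|$. The quantity $|\Delta|\,D(\Lambda)^{(q^2-1)/2}$ is an isomorphism invariant. Hence, at an infinite place, the lattice $\Lambda_i$ of $\phi_i$ satisfies
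\[
D(\Lambda_i)\asymp\max(1,|g_i|)^{-2/(q-1)}\max(1,\log|g_i|).
\]
Since $a\Lambda_1$ has index $|N|$ in $\Lambda_2$, we have $|\hat a/a|=|N|/|a|^2=D(\Lambda_1)/D(\Lambda_2)$. So if $|g_2|$ stays bounded and $|g_1|$ is large, then, uniformly in $N$,
\begin{equation}\label{eq:slope}
|\hat a/a|\asymp|g_1|^{-2/(q-1)}\log|g_1| .
\end{equation}

Finally, write $\Phi_N(j(z),Y)=\prod_\gamma(Y-j(\gamma z))$ with $\gamma\in\mathrm{GL}_2(F)$. The computation of the Mahler measure in \cite[Section 3]{BPRan} gives, for each fixed $z$,
\begin{equation}\label{eq:mahler}
\sum_\gamma\log^+|j(\gamma z)|\ge\frac{q^2-1}2\psi(N)(n-2\lambda_N)-O_z(\psi(N)).
\end{equation}

\subsection{A lower bound for the height}

If $\Phi_N(P)=0$ and $P$ is not CM, then $\Hom(\phi_1,\phi_2)$ is free of rank one over $A$, and a cyclic isogeny generates it. So there is exactly one kernel of a cyclic isogeny $\phi_1\to\phi_2$, and no isogeny has $\tau$-degree less than $n$.

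\begin{prop}\label{prop:lower}
Every non-CM zero $P\in\Fb^{\,2}$ of $\Phi_N$ satisfies $\displaystyle n\le\frac{96}{q^2-1}h(P)+107$.
\end{prop}

\begin{proof}
Put $m=\lfloor n/6\rfloor$. It suffices to prove $m\le16\eta+1$, so suppose the contrary. Let $\mathcal W$ be the finite-dimensional space of all $W\in M_2(\Fb[T])$ such that
\[
\wt W<n\qquad\text{and}\qquad\wt(W-sU)\le-m\ \text{ for some }s\in\Fb(T).
\]

We first find a small element of $\mathcal W$. The condition $\wt W<n$ leaves $2n+1$ unknown coefficients. Choose an entry $U_\beta$ at which $\wt U=n$ is attained, and take $s=W_\beta/U_\beta$. Then $\wt(W-sU)<n$. For each of the other three positions $\alpha$, the second condition asks for the vanishing of at most $(n+m)/2$ top coefficients of $W_\alpha U_\beta-W_\beta U_\alpha$. These are at most $7n/4$ linear equations of height at most $\eta$. By Lemma \ref{lem:siegel} there is a non-zero $W\in\mathcal W$ with $h(W)\le7\eta$.

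Let $W$ be any non-zero element of $\mathcal W$ with $h(W)\le 7\eta$. We claim that $y=W_{21}(t)$ is zero. The polynomials $W_{21}U_{ii}-W_{ii}U_{21}$ do not change when $W$ is replaced by $W-sU$, so they have degree at most $(n-m+1)/2$. Their values at $t$ are $ya$ and $y\hat a$. At an infinite place $\max(|a|_v,|\hat a|_v)\ge q^{n/2}$, whence
\[
\log|y|_v\le\log\|W\|_v+\log\|U\|_v-(m-1)/2 .
\]
At a finite place $|y|_v\le\|W\|_v$. If $y\ne0$, the product formula and Lemma \ref{lem:matrix}(2) give $(m-1)/2\le8\eta$, contrary to our assumption.

Because $W_{21}(t)=0$, the matrix $\Theta_2W\Theta_1^{-1}$ has no pole at $T=t$. Hence $\Fr^{-1}(W)$ is polynomial, and it lies in $\mathcal W$ since $\Fr$ fixes $U$ and preserves $\wt$. By \eqref{eq:Thetanorm} its height is at most $(7\eta+(q-1)\eta)/q\le7\eta$, so we can repeat the argument. The iterates $\Fr^{-k}(W)$ span a non-zero subspace of $\mathcal W$ on which $\Fr^{-1}$ is injective, hence bijective. By Lang's theorem this subspace contains the matrix of an isogeny. That isogeny has $\tau$-degree less than $n$, a contradiction.
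\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

If one coordinate is constant on $\CC$, the theorem follows from the bound $|h(j_1)-h(j_2)|\ll_q1+n$ of \cite[Theorem 3.1]{BPRaz}. We therefore assume $e_1,e_2>0$. Choose $g_1,g_2\in\overline\BK$ with $g_i^{q+1}=j_i$, and let $\CX$ be the smooth projective curve with function field $\BK(g_1,g_2)$.

\subsection{A sequence of linear conditions}

Write $W^{(q)}$ for the entrywise $q$-th power. For $l\ge0$ and a matrix $W$ not involving $T$, put
\[
\Fr_l(W)=\Theta_2(t^{q^{l+1}})^{-1}\,W^{(q)}\,\Theta_1(t^{q^{l+1}}).
\]
Then $\det\Fr_l(W)=(\det W)^q$ and $\hgt\Fr_l(W)\le q\hgt W+e$. If $W$ is a matrix of rational functions in $T$ which is regular at $t^{q^l}$, then
\begin{equation}\label{eq:special}
(\Fr W)(t^{q^{l+1}})=\Fr_l\big(W(t^{q^l})\big).
\end{equation}

Define column vectors by
\[
\bv_{i,0}=\begin{pmatrix}1\\0\end{pmatrix},\qquad
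\bv_{i,l+1}=\begin{pmatrix}g_i&1\\ {[l+1]}&0\end{pmatrix}\bv_{i,l}^{(q)}.
\]
By induction, the entries of $\bv_{i,l}$ are coprime polynomials in $g_i$. The first has degree $(q^l-1)/(q-1)$ and the second has smaller degree. Thus
\[
\hgt(\bv_{i,l})=\frac{q^l-1}{q^2-1}\,e_i\longrightarrow\infty .
\]
Let
\[
\mathcal S_l=\{W\in M_2(\overline\BK):W\bv_{1,l}\in\overline\BK\,\bv_{2,l}\},\qquad
\mu_l=\inf\{\hgt W:0\ne W\in\mathcal S_l\}.
\]
So $\mathcal S_0$ consists of the upper triangular matrices, and \eqref{eq:Theta} shows that $\Fr_l(\mathcal S_l)\subset\mathcal S_{l+1}$.

\begin{lemma}\label{lem:unique}
Let $M>0$. For all large $l$, the non-zero elements of $\mathcal S_l$ with $\hgt\le M$ are invertible and proportional to one another.
\end{lemma}

\begin{proof}
The kernel and the image of a matrix $W$ of rank one are lines of height at most $\hgt W$. If $W\in\mathcal S_l$, then either the kernel contains $\bv_{1,l}$ or the image contains $\bv_{2,l}$. This proves the first assertion.

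If $W,W'\in\mathcal S_l$ are invertible, then $\bv_{1,l}$ is an eigenvector of $W^{-1}W'=(m_{ik})$. So it is a zero of the binary form $m_{21}X^2+(m_{22}-m_{11})XY-m_{12}Y^2$. Unless $W^{-1}W'$ is scalar, this form is non-zero and has height at most $2M$. Then $\hgt\bv_{1,l}\le2M$, which fails for large $l$.
\end{proof}

\subsection{Bounded solutions come from isogenies}

\begin{prop}\label{prop:rigid}
If the sequence $(\mu_l)$ is bounded, then $\CC$ is modular.
\end{prop}

\begin{proof}
Suppose that $\mu_l<M$ for all $l$.

\emph{Step 1: an orbit in a finite-dimensional space.} Choose $l_0$ such that Lemma \ref{lem:unique} holds with the bound $qM+e$ for all $l\ge l_0$. Take $W_{l_0}\in\mathcal S_{l_0}$ with $\hgt W_{l_0}<M$, scaled so that $\det W_{l_0}=1$, and put $W_{l+1}=\Fr_l(W_l)$. If $\hgt W_l<M$, then $\hgt W_{l+1}\le qM+e$. By the lemma, $W_{l+1}$ is then proportional to an element of $\mathcal S_{l+1}$ of height less than $M$. Hence $\hgt W_l<M$ and $\det W_l=1$ for all $l\ge l_0$.

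All the $W_l$ have entries in one finite extension $\BK'$ of $\BK(g_1,g_2)$. For a place $x$ of $\BK'/\Fb$, put $m_x(W)=-\min_{i,k}\ord_xW_{ik}$. Then $m_x(W_l)\ge0$ because $\det W_l=1$, and $\sum_xm_x(W_l)<M[\BK':\BK]$. If $x$ is not a pole of $g_1$ or $g_2$, then $m_x(W_{l+1})=q\,m_x(W_l)$, which forces $m_x(W_l)=0$. So the polar divisors of the entries are bounded by a fixed divisor. Consequently all $W_l$ lie in a finite-dimensional $\Fb$-subspace $V\subset M_2(\BK')$.

\emph{Step 2: a subspace stable under $\Fr$.} Let $V(T)=V\otimes_{\Fb}\Fb(T)$, and put
\[
V_k=\{W\in V(T):\Fr^i(W)\in V(T)\text{ for }1\le i\le k\}.
\]
We claim that $V_k\ne0$. Let $(E_r)$ be a basis of $V$. For $W=\sum y_rE_r$ we have $\Fr^i(W)=\sum y_r^{\sigma^i}\Fr^i(E_r)$. Each $\Fr^i(E_r)$ lies in $M_2(\BK')\otimes_{\Fb}\Fb(T)$ and has poles at most at $t,t^q,\dots,t^{q^{i-1}}$. Taking coordinates in $M_2(\BK')/V$, we can write the condition $\Fr^i(W)\in V(T)$ as $H_i\,y^{\sigma^i}=0$, where $H_i$ is a matrix over $\Fb(T)$. Since $\sigma$ is an automorphism of $\Fb(T)$, the space $V_k$ is the solution space of the linear system
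\[
H_i^{\sigma^{-i}}y=0\qquad(1\le i\le k).
\]
Now let $y$ be the coordinate vector of $W_l$. By \eqref{eq:special}, $(\Fr^iW_l)(t^{q^{l+i}})=W_{l+i}\in V$. This says that $H_i(t^{q^{l+i}})y^{(q^i)}=0$, that is, $H_i^{\sigma^{-i}}(t^{q^l})y=0$. The system thus has a non-zero solution at infinitely many values of $T$. Hence it has one over $\Fb(T)$, as claimed.

The $V_k$ form a decreasing sequence of non-zero finite-dimensional spaces. Their intersection $V_\infty$ is non-zero and stable under $\Fr$.

\emph{Step 3: removing the pole.} Let $\Lambda=V_\infty\cap M_2(\BK'[T])$, which is non-zero. Take $W\in\Lambda$. Then $W'=(T-t)\Fr(W)$ lies in $\Lambda$, and \eqref{eq:Theta} shows that
\[
W'(t)=\begin{pmatrix}0&s\\0&0\end{pmatrix}\in\mathcal S_0
\]
for some $s\in\BK'$. By \eqref{eq:special}, the matrix $(\Fr^lW')(t^{q^l})=\Fr_{l-1}\cdots\Fr_0(W'(t))$ lies in $V\cap\mathcal S_l$. It has rank one if $s\ne0$. But $\hgt$ is bounded on $V\smallsetminus\{0\}$, so this would contradict Lemma \ref{lem:unique} for large $l$. Hence $s=0$ and $\Fr(W)\in\Lambda$.

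It follows that $\Fr$ acts injectively on the $\Fb$-space $\{W\in\Lambda:\wt W\le m\}$. This space is finite-dimensional, and it is non-zero for large $m$. By Lang's theorem and Lemma \ref{lem:matrix}, $\phi_1$ and $\phi_2$ are isogenous over $\overline\BK$. So some modular polynomial vanishes on $\CC$.
\end{proof}

\subsection{Specialization}

Since $\CC$ is not modular, we can fix $l$ with $\mu_l\ge2e$. Consider the projective variety
\[
\mathcal P=\{(x,W)\in\CX\times\BP^3:W\text{ maps the line }\bv_{1,l}(x)\text{ into the line }\bv_{2,l}(x)\}.
\]
Let $\xi$ be the pull-back to $\mathcal P$ of the hyperplane class of $\BP^3$, and let $\zeta$ be the pull-back of $\mathcal O(1,1)$ by $(j_1,j_2)$.

An irreducible curve $\Gamma\subset\mathcal P$ dominating $\CX$ defines a non-zero $W\in\mathcal S_l$, and
\[
(\xi\cdot\Gamma)/(\zeta\cdot\Gamma)=\hgt(W)/e\ge2.
\]
A curve in a fibre has $\zeta\cdot\Gamma=0$. So $\xi-2\zeta$ is nef. As $\xi+\zeta$ is ample, so is $3(\xi-\zeta)=2(\xi-2\zeta)+(\xi+\zeta)$. Heights attached to ample classes are bounded below. Hence there is a constant $c$ such that
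\begin{equation}\label{eq:ample}
h(W)\ge h(P)-c
\end{equation}
for every $(x,W)\in\mathcal P(\Fb)$ with $x$ above a point $P\in\CC(\Fb)$.

Now let $P\in\CC_N$, choose $x$ above $P$, and let $U$ be the matrix of a cyclic $N$-isogeny between the two Drinfeld modules at $x$. The matrix $U(t)$ is upper triangular, and $U(t^{q^{k+1}})=\Fr_k(U(t^{q^k}))$ for all $k\geq 0$ by \eqref{eq:special}. Hence $(x,U(t^{q^l}))\in\mathcal P(\Fb)$. Comparing \eqref{eq:ample} with \eqref{eq:hU}, and using $q^2-1\ge3$, we find
\[
h(P)-c\le\frac{h(P)}3+1+\frac{q^l(n+1)}2 .
\]
Here $l$ and $c$ depend only on $\CC$. This proves Theorem \ref{thm:height}.\qed

\section{Galois orbits}\label{sec:orbit}

In this section $\CC=\{G=0\}$ is in general position. It is not modular, because modular curves pass through $(\infty,\infty)$. We keep the notation $g_1,g_2,\CX$, and put
\[
\BK_l=\BK(g_1,g_2)^{1/q^l},\qquad\nabla=(G_t,\ g_1^qG_X,\ g_2^qG_Y)\in\BK_0^3,
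\]
where the partial derivatives of $G$ are evaluated at $(j_1,j_2)$. Elements of $\BK_l$ can be evaluated at almost all points of $\CX$. Given $P\in\CC_N$, we choose a point $x\in\CX$ above it and a cyclic $N$-isogeny at $x$. With the notation of Lemma \ref{lem:matrix} we put
\[
\nu=(-b,\ a,\ -\hat a).
\]

\subsection{The modular surface}

Let $\mathcal Y$ be the normalisation of the surface $\{\Phi_N=0\}\subset(\BP^1)^3$ over $\BF_q$, with coordinates $t,j_1,j_2$. Let $S\to\mathcal Y$ be its minimal resolution. The generic fibre of $S$ over the $t$-line is the smooth curve $X_0(N)$ over $F$, for which we refer to \cite{Gek86}. Let $J_0,J_1,J_2$ be the classes of the fibres of $t,j_1,j_2$ on $S$. They are nef, with $J_i^2=0$ and $J_0\cdot J_1=J_0\cdot J_2=\psi(N)$.

Let $P$ be a non-CM zero of $\Phi_N$, so that $j_1j_2\ne0$. Put $K=F(P)$ and $d=[K:F]$. There is a single geometric point of $X_0(N)$ above $P$, and $j_1$ is \'etale there. Hence its residue field is $K$. Its closure is a curve $B\subset S$ with
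\[
B\cdot J_0=d,\qquad B\cdot J_i=d\,h(j_i)\quad(i=1,2).
\]
Let $\delta(K)$ be the degree over $\BF_q$ of a canonical divisor of $K$, divided by $d$.

\begin{prop}\label{prop:adjunction}
There is a constant $c_q$, depending only on $q$, such that
\[
B^2\ge d\,\big(\delta(K)-h(j_1)-n-c_q\big).
\]
\end{prop}

\begin{proof}
Let $\omega=dt\wedge dj_1$, and let $D$ be the pull-back of the divisor $\{j_1=0\}+\{N=0\}+c_q\{t=\infty\}$. We show that, for a suitable $c_q$, every prime divisor $E$ of $\mathcal Y$ satisfies
\begin{equation}\label{eq:ordE}
\ord_E\omega\le\ord_ED .
\end{equation}

Suppose that $E$ is horizontal. The map $j_1$ on $X_0(N)$ is \'etale above $j_1\ne0,\infty$ and tame above $0$, which gives \eqref{eq:ordE} away from the cusps. At the infinite cusp of $X(N)$, with the usual parameters $u$ and $u_N$, we have $j=-u^{1-q}+\cdots$ and $1/u=u_N^{-|N|}+\dots+Nu_N^{-1}$, an additive polynomial in $u_N^{-1}$. So $dj$ has order $(2-q)|N|-2<0$ there. All cusps of $X(N)$ are conjugate over the $j$-line. Hence $dj_1$ has a pole at every cusp of $X_0(N)$, and \eqref{eq:ordE} holds at the cusps.

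Suppose that $E$ is vertical and that $j_1$ is not constant on $E$. Then $\ord_E$ extends a Gauss valuation on $F(j_1)$, and we have to bound the different of $F(X_0(N))/F(j_1)$. This extension is contained in the field generated by one root of $\phi_N$, where $\phi_t=t+\tau+j_1^{-1}\tau^2$. Above a finite place of $F$, the polynomial $\phi_N$ has integral coefficients, unit leading coefficient and derivative $N$. So the different divides $N$. Above $\infty$, the period lattice of $\phi$ generates a finite separable extension of the completion of $F(j_1)$, and this extension contains all torsion points. So the different divides a power of $1/t$ which is independent of $N$.

Finally, suppose that $E$ is vertical and that $j_1$ is constant on $E$. Then $j_2$ is not. As $\Phi_N\in A[X,Y]$ is monic in both variables, $E$ lies above $t=\infty$. The previous case applies to $dt\wedge dj_2$, and \eqref{eq:deriv} gives
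\[
\omega=\frac{\hat a\,g_1^q}{a\,g_2^q}\;dt\wedge dj_2 .
\]
Take an absolute value extending the one defined by $E$, with $|t|=q$. Then $|g_2|=1$, and Lemma \ref{lem:matrix} gives $|a/\hat a|=|a|^2/|N|\ll_q\max(1,|g_1|)^{2/(q-1)}$. Since $q\ge2/(q-1)$, the displayed factor has absolute value $\gg_q\min(1,|j_1|)$. This proves \eqref{eq:ordE}.

On $S$ put $\Gamma=D-\operatorname{div}\omega$. Its non-exceptional part is effective by \eqref{eq:ordE}. By minimality of the resolution, $\Gamma\cdot E=-K_S\cdot E\le0$ for every exceptional curve $E$. The intersection form on the exceptional curves is negative definite, so $\Gamma$ is effective. The curve $B$ is not a component of $\Gamma$. Therefore $K_S\cdot B\le D\cdot B=d(h(j_1)+n+c_q)$. We conclude by the adjunction inequality $d\,\delta(K)\le B^2+K_S\cdot B$.
\end{proof}

\subsection{Isogenies near infinity}

When $g_1$ is large and $g_2$ is bounded, the ratio $b/a$ is close to a continued fraction which does not depend on the isogeny. For $l\ge0$ define $r_l=r_l(g_1)$ by
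\[
s_l=0,\qquad s_i^q=\frac1{g_1+[i+1]\,s_{i+1}}\quad(0\le i<l),\qquad r_l=s_0 .
\]

\begin{lemma}\label{lem:local}
Fix $l$, a place of $F$, and a bound for $|g_2|$, where $|\cdot|$ is an extension of that place to $\Fb$. For every cyclic $N$-isogeny with $|g_1|$ large enough,
\[
\max\big(|b/a-r_l|,\ |\hat a/a|\big)\ll\max(1,|N|^{-1})\,|g_1|^{-\beta_l},\qquad\beta_l=\frac{2-4q^{-l}}{q-1}.
\]
The threshold for $|g_1|$ and the implied constant are independent of $N$.
\end{lemma}

\begin{proof}
Let $\bc_i,\bc_i'$ be the columns of $U(t^{q^i})$. At $T=t^{q^{i+1}}$, the equation $U^\sigma\Theta_1=\Theta_2U$ reads
\[
[i+1]\,\bc_i'^{(q)}=\Theta_2\bc_{i+1},\qquad\bc_i^{(q)}-g_1\bc_i'^{(q)}=\Theta_2\bc_{i+1}' .
\]
Hence $(\bc_i'-s_i\bc_i)^{(q)}=-s_i^q\,\Theta_2(\bc_{i+1}'-s_{i+1}\bc_{i+1})$. For large $|g_1|$ we have $|s_i|^q=|g_1|^{-1}$ when $i<l$. So $E_i=\|\bc_i'-s_i\bc_i\|$ satisfies $E_i^q\ll|g_1|^{-1}E_{i+1}$. Lemma \ref{lem:matrix} gives $E_l\ll|g_1|^{1/(q-1)}\max(1,|N|)^{q^l/2}$, and therefore
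\[
E_0=\max(|b-r_la|,|\hat a|)\ll\max(1,|N|)^{1/2}\,|g_1|^{-\beta_l/2}.
\]
Since $|a|=|N|/|\hat a|\ge|N|/E_0$, the quantity to be bounded is at most $E_0^2/|N|$.
\end{proof}

We now regard $r_l$ as an element of $\Fb(g_1^{1/q^l})\subset\BK_l$ and expand it at $g_1=\infty$. Write $y\sim y'$ if $y/y'-1$ has positive order. If $s_i$ and $s_i'$ define $r_l$ and $r_{l-1}$, then $s_{l-1}-s'_{l-1}=g_1^{-1/q}$ and
\[
(s_i-s_i')^q=-[i+1](s_{i+1}-s'_{i+1})(s_is_i')^q\qquad(0\le i\le l-2).
\]
It follows that, for $l\ge1$,
\begin{equation}\label{eq:diff}
r_l-r_{l-1}\sim\kappa_l\,g_1^{-\alpha_l},\qquad
\alpha_l=\frac{2-(q+1)q^{-l}}{q-1},\qquad
\kappa_l=\prod_{i=1}^{l-1}(-[i])^{1/q^i}.
\end{equation}
The numbers $\alpha_l$ increase strictly to $2/(q-1)$, and the denominator of $\alpha_l$ is exactly $q^l$. We use these growing denominators to rule out algebraic relations.

\subsection{A non-vanishing result}

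\begin{prop}\label{prop:nonzero}
Let $R$ be a non-zero ternary form of degree $k\in\{1,2\}$ over some $\BK_r$, with $R(\nabla)=0$. Let $v_0$ be the place $\infty$ of $F$ or, if $k=1$, possibly a prime factor of $\ell$. There is a constant $c$ with the following property. If $N$ is admissible, $P\in\CC_N$, and the specialisation $R_x$ satisfies $R_x(\nu)=0$, then $|j_1|_v\le c$ for all $v|v_0$.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of such points $x_i$, and of absolute values $|\cdot|_i$ on $\Fb$ above $v_0$, with $|g_1(x_i)|_i\to\infty$. As $\CC$ avoids $(\infty,\infty)$, the numbers $|g_2(x_i)|_i$ are bounded.

We pass to a limit. Fix a non-principal ultrafilter, and on the corresponding ultrapower of $\Fb$ put
\[
\ord(y)=-\lim_i\frac{\log|y_i|_i}{\log|g_1(x_i)|_i}\in[-\infty,\infty].
\]
The elements with $\ord>-\infty$ form a valuation ring. Its residue field $\BL$ is algebraically closed and carries the real valuation $\ord$. This valuation is trivial on $\Fb$, and $\ord g_1=-1$. The fields $\BK_l$ are algebraic over $\Fb(g_1)$, so evaluation at the $x_i$ embeds them in $\BL$. On $\BK$ the valuation is centred at a pole $Q$ of $j_1$, which is simple. Hence the completion of $\BK_0$ is $\Fb((1/g_1))$, and $\BK_l$ has value group $q^{-l}\BZ$ and residue field $\Fb$.

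Let $y,w\in\BL$ be given by the sequences $b/a$ and $\hat a/a$. By admissibility, the factor $\max(1,|N|^{-1})$ in Lemma \ref{lem:local} is bounded. So $\ord(y-r_l)\ge\beta_l$ and $\ord w\ge\beta_l$ for all $l$. Since $\beta_l\to2/(q-1)$, we deduce from \eqref{eq:diff} that
\begin{equation}\label{eq:limit}
\ord w\ge\frac2{q-1},\qquad y-r_l\sim r_{l+1}-r_l,\qquad\ord(y-r_l)=\alpha_{l+1}\quad\text{for all }l.
\end{equation}
By hypothesis $R(-y,1,-w)=0$.

\emph{Case $k=1$.} By transversality, $j_2$ expands at $Q$ as a power series in $1/j_1$ with coefficients separable over $F$. Differentiating this series shows that $G_t/G_Y$ and $j_1G_X/G_Y$ have order at least $\ord j_2\geq 0$. So $\nabla$ is proportional to $(\nabla_0,\nabla_1,1)$ with $\ord\nabla_0\ge0$ and $\ord\nabla_1\ge0$. The linear form $R$ vanishes at
\[
(-y,1,-w)+w(\nabla_0,\nabla_1,1)=(-y+w\nabla_0,\ 1+w\nabla_1,\ 0).
\]
It is not a multiple of the last coordinate, because $R(\nabla)=0$. Hence $y'=(y-w\nabla_0)/(1+w\nabla_1)$ belongs to $\BK_r$. But $\ord(y'-y)\ge2/(q-1)$, so $y'-r_l$ has order $\alpha_{l+1}\notin q^{-l}\BZ$. For $l\ge r$ this is a contradiction.

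\emph{Case $k=2$.} Here $v_0=\infty$. By \eqref{eq:slope}, the sequence defining $w^{q-1}g_1^2$ has absolute values $\asymp(\log|g_1(x_i)|_i)^{q-1}$. Therefore $\ord(w^{q-1}g_1^2-c')=0$ for every $c'\in\Fb$. In other words, $wg_1^{2/(q-1)}$ is a unit whose residue is transcendental over $\Fb$. It follows that $w$ is transcendental over each $\BK_l$, and that
\begin{equation}\label{eq:group}
\ord\big(\BK_l(w)^\times\big)\subset\frac1{(q-1)q^l}\,\BZ .
\end{equation}
Thus $R(-Y,1,-w)$ is a non-zero polynomial in $Y$ over $\BK_r(w)$, with root $y$. By \eqref{eq:limit} and \eqref{eq:group} we have $y\notin\BK_r(w)$. So this polynomial is proportional to $\Pi=Y^2+\pi_1Y+\pi_0=(Y-y)(Y-\bar y)$, with $\pi_0,\pi_1\in\BK_r(w)$.

If $\ord(y-\bar y)<2/(q-1)$, then $\ord\Pi(r_l)=\alpha_{l+1}+\ord(y-\bar y)$ for all large $l$. This contradicts \eqref{eq:group}, as the last term does not depend on $l$. Otherwise $\Pi(r_l)\sim(r_{l+1}-r_l)^2$ has order $2\alpha_{l+1}$, which contradicts \eqref{eq:group} unless $q=2$.

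Let $q=2$ and $l>r$. Then
\[
\Pi(r_l)-\pi_1(r_l-r_{l-1})=\Pi(r_{l-1})+(r_l-r_{l-1})^2\in\BK_{l-1}(w).
\]
The order of $\Pi(r_l)$ is not in $2^{1-l}\BZ$, so $\pi_1\ne0$. The order of $\pi_1(r_l-r_{l-1})$ is not in $2^{1-l}\BZ$ either. By \eqref{eq:group} the leading terms on the left must cancel, which gives $\pi_1\sim\kappa_{l+1}^2\kappa_l^{-1}g_1^{-2}$. So $\kappa_{l+1}^2/\kappa_l$ is independent of $l$. By the formula for $\kappa_l$ this means $[l+1]=[l]$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}

The closure of $\CC$ has genus $(e_1-1)(e_2-1)$. On it $dj_1$ and $dj_2$ have no common zero and no common pole, and $dj_i$ has exactly $e_i$ poles, all double. So $G_X/G_Y=-dj_2/dj_1$ has degree $2e_1e_2$, and
\[
\hgt\nabla\ge2e_1e_2-e .
\]
By Lemma \ref{lem:siegel} there are non-zero forms $R_1,R_2$ over some $\BK_r$, of degrees $1$ and $2$, which vanish at $\nabla$ and satisfy
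\[
\hgt R_1\le\tfrac12\hgt\nabla+1,\qquad\hgt R_2\le\tfrac25\hgt\nabla+1 .
\]

Let $N$ be admissible with $n$ large, and let $P\in\CC_N$ be non-CM. Proposition \ref{prop:lower} gives $n\le32h(P)+107$. So $H=h(P)/e$ is large, and $h(j_i)=(e_i+o(1))H$ by \eqref{eq:quasi}. In particular $\nabla$, $R_1$ and $R_2$ are defined and non-zero at $x$. We use the same letters for their values there.

\emph{Step 1: non-vanishing implies large self-intersection.} Let $\partial\ne0$ be a derivation of $K=F(P)$, extended to the separable closure. That field contains $g_1,g_2$ and the coefficients of the isogeny. Put $\bu=(\partial t,\partial g_1,\partial g_2)$. Note that $\partial j_i=g_i^q\,\partial g_i$, and that $\bu\ne0$ because $t,j_1,j_2$ generate $K$.

If $\pi_v$ is a uniformiser of $K$ at $v$, then $|\partial y|_v\le|\partial\pi_v|_v\max(1,|y|_v)^2$ for all $y\in K$. Moreover $\sum_v^*\log|\partial\pi_v|_v=\delta(K)$. Applying this to $y=t,j_1,j_2$, we obtain
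\begin{equation}\label{eq:hu}
h(\bu)\le\delta(K)+2h(P)+2 .
\end{equation}

The vector $\bu$ is orthogonal to $\nabla$, because $G(P)=0$. It is orthogonal to $\nu$ by \eqref{eq:deriv}. Suppose that $R_k(\nu)\ne0$. Then $\nu$ is not proportional to $\nabla$, so $\bu$ is proportional to the cross product $\nu\times\nabla$. At each place, $\nu$ is within $\|\nu\times\nabla\|_v/\|\nabla\|_v$ of a multiple of $\nabla$. Since $R_k(\nabla)=0$, this gives
\[
|R_k(\nu)|_v\le\|R_k\|_v\,\|\nu\|_v^{k-1}\,\|\nu\times\nabla\|_v\,/\,\|\nabla\|_v .
\]
By the product formula, $h(\bu)\ge h(\nabla)-h(R_k)-h(\nu)$. By \eqref{eq:hU} we have $h(\nu)\le h(P)/3+n/2+O(1)$. Combining these bounds with \eqref{eq:hu} and Proposition \ref{prop:adjunction}, we find
\[
B^2/d\ \ge\ h(\nabla)-h(R_k)-\tfrac{10}3h(P)-\tfrac32n-O(1)\ \ge\ h(\nabla)-h(R_k)-\tfrac{154}3h(P)-O(1).
\]
Now apply \eqref{eq:quasi}. Since $e_1,e_2\ge600$, we have $52e<0.18\,e_1e_2$. For large $n$ we obtain
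\begin{align}
R_1(\nu)\ne0\quad&\Longrightarrow\quad B^2\ge(e_1e_2-52e)\,dH\ge0.82\,e_1e_2\,dH,\label{eq:one}\\
R_2(\nu)\ne0\quad&\Longrightarrow\quad B^2\ge(\tfrac65e_1e_2-52e)\,dH\ge1.02\,e_1e_2\,dH.\label{eq:two}
\end{align}
On the other hand, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
B^2\le\frac{2(B\cdot J_0)(B\cdot J_i)}{J_0\cdot J_i}=\frac{2d^2\,(e_i+o(1))H}{\psi(N)}\qquad(i=1,2).
\end{equation}

\emph{Step 2: the linear form.} At a finite place $v\nmid\ell$ both $j_1$ and $j_2$ are integral. Indeed, if one were not, then neither would be, as $\Phi_N$ is monic in both variables. The term $\ell j_1^{e_2}j_2^{e_1}$ would then dominate all other terms of $G(P)$.

If $R_1(\nu)=0$, Proposition \ref{prop:nonzero} bounds $|j_1|_v$ at all remaining places. Then $h(j_1)$ is bounded, which is impossible for large $n$. So \eqref{eq:one} applies, and with \eqref{eq:hodge} it gives $d\ge\psi(N)$.

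\emph{Step 3: the quadratic form.} The resultant
\[
\mathcal R(X)=\Res_Y(\Phi_N,G)\in A[X]
\]
has degree $e\,\psi(N)$ and leading coefficient $\pm\ell^{\psi(N)}$. It vanishes at $j_1$, and $[F(j_1):F]\ge d/e_1$. By Gauss's lemma, the finite places contribute at most $e_1\psi(N)\deg\ell/d\le e_1\deg\ell$ to $h(j_1)$.

If $R_2(\nu)=0$, Proposition \ref{prop:nonzero} bounds the contribution of the infinite places too, which is again impossible. So \eqref{eq:two} applies. With \eqref{eq:hodge} it gives $d\ge\frac12\max(e_1,e_2)\psi(N)$.

\emph{Step 4: a single orbit.} Let $Z$ be the divisor of zeros on $S$ of the trihomogeneous form attached to $G$. It is effective and contains $B$. Its class $e_0J_0+e_2J_1+e_1J_2$, where $e_0=\deg_tG$, is nef. We have $Z\cdot B=(2e_1e_2+o(1))\,dH$, so \eqref{eq:two} gives $B^2>\frac12Z\cdot B$. By the Hodge index theorem $B^2Z^2\le(Z\cdot B)^2$, and hence
\[
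Z\cdot B>\tfrac12Z^2 .
\]
But $Z^2$ is the sum of the non-negative numbers $Z\cdot B'$, where $B'$ runs over the components of $Z$ with their multiplicities. So at most one component satisfies this inequality, and it has multiplicity one. This proves Theorem \ref{thm:orbit}.\qed

\subsection{Proof of Theorem \ref{thm:formula}}

Let $q$ be odd. By Breuer's theorem \cite{Bre}, a non-modular irreducible curve on which neither coordinate is constant contains only finitely many CM points. We first show that $\Phi_N$, restricted to $\CC$, vanishes to order $O(|N|^{1/2})$ at each of them.

Fix $x\in\CX$ above a CM point. Over the completed local ring at $x$, the function $\Phi_N(j_1,j_2)$ is the product of the factors $g_2-\tilde g$. Here $t+\tilde g\tau+\tau^2$ runs over the $q+1$ normalised models of each quotient of $\phi_1$ by a submodule isomorphic to $A/NA$. Each $\tilde g$ is a power series in $g_1-g_1(x)$. A factor vanishing at $x$ comes from a cyclic $N$-isogeny at $x$, and by \eqref{eq:deriv} the linear coefficient of $\tilde g$ is then $a/\hat a\in\BF_q^\times a^2/N$.

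The order of such a factor is bounded in terms of $x$, unless $a/\hat a$ equals the value at $x$ of $(g_2-g_2(x))/(g_1-g_1(x))$. If two isogenies have this property, their quotient is an element of the CM field whose square lies in $F$. So these isogenies lie on at most two lines in $\Hom(\phi_1,\phi_2)\otimes F$, and the exception occurs for at most two values of $N$.

Finally, $\det U$ is a binary quadratic form on $\Hom(\phi_1,\phi_2)\cong A^2$ which is anisotropic at $\infty$. An isogeny with $\det U\in\BF_q^\times N$ has coordinates of size $O(|N|^{1/2})$, and the first coordinate leaves at most $2(q-1)$ choices for the second. So there are $O(|N|^{1/2})$ vanishing factors, as claimed.

The roots of $\mathcal R$ are the first coordinates of the points of $\CC_N$, counted with intersection multiplicity. By Step 4 above there is at most one non-CM orbit, and it has multiplicity one. As $\deg\mathcal R=e\,\psi(N)$, such an orbit exists for large $n$, and
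\begin{equation}\label{eq:count}
e\,\psi(N)=d+O(|N|^{1/2}),\qquad h(\mathcal R)=d\,h(j_1)+O(|N|^{1/2}).
\end{equation}

It remains to compute $h(\mathcal R)$. At finite places $|\ell|_v^{\psi(N)}\le\|\mathcal R\|_v\le1$, so $h(\mathcal R)=\log\|\mathcal R\|_\infty+O(\psi(N))$. Sylvester's determinant gives
\[
\log\|\mathcal R\|_\infty\le e_1h(\Phi_N)+O(\psi(N)).
\]

For the opposite bound, take $z\in\mathcal F$ with $\log|z|=m+\varepsilon$, where $m\ge1$ is an integer and $\varepsilon\in(0,1)$ is rational. For $\gamma\in\mathrm{GL}_2(F)$, the transformation rule for imaginary parts shows that a representative $z'\in\mathcal F$ of $\gamma z$ has $\log|z'|\equiv\pm\varepsilon\pmod{\BZ}$. By Section \ref{sec:analytic} we have $|j(\gamma z)|>1$, and we can choose $\varepsilon$ so that $|j(\gamma z)|$ never equals $|j_2(Q)|$ for a pole $Q$ of $j_1$.

Now fix $m$ large. The roots $y$ of $G(j(z),Y)$ are then close to the numbers $j_2(Q)$. So $|y|\ne|j(\gamma z)|$, and hence $|j(\gamma z)-y|\ge|j(\gamma z)|$, for every $\gamma$. By \eqref{eq:mahler},
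\[
\log|\mathcal R(j(z))|=\sum_\gamma\log|G(j(z),j(\gamma z))|\ge e_1\frac{q^2-1}2\psi(N)(n-2\lambda_N)-O(\psi(N)).
\]
The left side is at most $\log\|\mathcal R\|_\infty+O(\psi(N))$. Together with the upper bound and \eqref{eq:BPR}, this shows that
\[
h(\mathcal R)=e_1\frac{q^2-1}2\psi(N)(n-2\lambda_N)+O(\psi(N)).
\]
The formulas for $d$ and $h(j_1)$ now follow from \eqref{eq:count}, and the formula for $h(j_2)$ follows by symmetry.\qed

\end{document}
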